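\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}{Assumption}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{A Minkowski Bound for Irreducible Matrix Semigroups\\ via Sandwich Matrices}
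\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest size of a finite irreducible semigroup of rational $n\times n$ matrices was known to lie between $3^{\lfloor n^2/4\rfloor}$ and $3^{n^2}$. We show that it is $3^{n^2/4+O(n\log^5n)}$. This follows from a general theorem about semigroups with a bounded integral sandwich matrix. The same theorem gives the correct leading exponent for aperiodic irreducible semigroups, for semigroups with bounded integer entries and for the transition monoids of unambiguous automata.

\medskip\noindent
\emph{Key words:} matrix semigroup, sandwich matrix, Euclidean lattice
\end{abstract}

\section{Introduction}
Minkowski \cite{minkowski} showed that the order of a finite group of rational $n\times n$ matrices is bounded in terms of $n$. There is no such bound for semigroups, since any set of strictly upper triangular $2\times2$ matrices which contains $0$ is closed under multiplication. For \emph{irreducible} semigroups, however, Sch\"utzenberger \cite{schutz} obtained a bound of the form $2^{O(n^2\log n)}$; see also \cite{AS}. Kiefer and Ryzhikov \cite{KR} recently lowered this to $3^{n^2}$, and Steinberg \cite{steinberg} gave a short proof of their result. The examples in \cite{KR} give the lower bound $3^{\lfloor n^2/4\rfloor}$, which leaves a factor of four in the exponent. We close this gap. Theorem \ref{irred} below shows that the largest possible size is
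\[
  3^{\,n^2/4+O(n\log^5n)},
\]
and that the error term is correct up to the power of the logarithm.

Our approach shares its use of maximal subgroups and sandwich matrices with Wilcox's work on twisted semigroup algebras \cite{wilcox}, which builds on the classical theory of Munn \cite{munn}. There a structure is first found on a maximal subgroup with an anti-involution, and is then carried to the whole semigroup along the $\LL$ and $\RR$ classes of that subgroup, the resulting bilinear forms being governed by the sandwich matrix. In \cite{wilcox} the structure is a cellular basis. Here it is a Euclidean lattice with a stability property. Once this lattice has been carried over, the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS} shows that nearly all of the information in a random element of a large semigroup lies in a single off-diagonal block, and such a block has at most $n^2/4$ entries.

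\section{Semigroups}
Throughout, $V=\Q^n$ consists of row vectors and all maps are written on the right. A semigroup $S\subseteq\mat_n(\Q)$ is \emph{irreducible} if $0$ and $V$ are its only invariant subspaces, and \emph{completely reducible} if $V$ is a direct sum of irreducible invariant subspaces. It is \emph{aperiodic} if all of its subgroups are trivial. We put $S^1=S\cup\{1\}$. The following description is classical, and we include the short proof to fix notation.

\begin{prop}\label{structure}
Let $S\subseteq\mat_n(\Q)$ be a finite irreducible semigroup containing $0$ and $1$. Let $K$ be the division algebra of matrices commuting with $S$, and let $k=\dim_\Q K$. There is a nonzero idempotent $e\in S$ with the following properties, where $W=Ve$.
\begin{enumerate}
\item The set $G=eSe\setminus\{0\}$ is a finite subgroup of $\GL(W)$.
\item The subspaces $Wt$, for $t\in eS$, span $V$. The maps $c\in Se$ have zero common kernel.
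\item The span of $S$ has dimension $n^2/k$, and the span of $G$ is $\End_K(W)$.
\end{enumerate}
\end{prop}
\begin{proof}
By the density theorem $S$ spans the simple algebra $A=\End_K(V)$, which has dimension $n^2/k$. Let $r$ be the least rank of a nonzero element of $S$. The elements of rank at most $r$ span a nonzero ideal of $A$, which must contain $1$. One of them therefore has nonzero trace and is not nilpotent. Let $e$ be its idempotent power, which has rank $r$. Each nonzero element of $eSe$ has rank $r$ and so is invertible on $W$. This gives (i), and (iii) follows because $eAe=\End_K(W)$. In (ii), the span is a nonzero invariant subspace and the common kernel is a proper one.
\end{proof}

In terms of Green's relations \cite{green}, the nonzero elements of $eS$ and $Se$ form the $\RR$ class and the $\LL$ class of $e$, and $G$ is a maximal subgroup of the least nonzero $\DD$ class. The products $tc$, for $t\in eS$ and $c\in Se$, lie in $G\cup\{0\}$. Apart from repeated and zero rows and columns, they are the entries of the \emph{sandwich matrix} of this $\DD$ class, multiplied by elements of $G$. By (ii), an element $s\in S$ is determined by the entries $tsc$.

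We recall Minkowski's lemma \cite{minkowski}: an automorphism of finite order of $\Z^r$ is trivial if it is trivial modulo $3$, and has order at most $2$ if it is trivial modulo $2$. The next result is a form of the upper bound in \cite{KR,steinberg}, which is the case $d=n^2$.

\begin{lem}\label{count}
In the notation of Proposition \ref{structure}, let $p=3$, or let $p=2$ if $|G|$ is odd. Then an affine subspace of $\mat_n(\Q)$ of dimension $d$ contains at most $p^d$ elements of $S$.
\end{lem}
\begin{proof}
Choose a $G$-invariant lattice $\Gamma$ spanning $W$, and put $\Lambda=\sum_{t\in eS}\Gamma t$. This is an $S$-invariant lattice spanning $V$, and $\Lambda c\subseteq\Gamma$ for $c\in Se$. Suppose that $s,s'\in S$ satisfy $s-s'\in p\End(\Lambda)$. Then $tsc$ and $ts'c$ are elements of $G\cup\{0\}$ which agree on $\Gamma/p\Gamma$. Elements of $G$ are invertible on $\Gamma/p\Gamma$, so Minkowski's lemma gives $tsc=ts'c$. As this holds for all $t$ and $c$, we have $s=s'$.

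The differences of the elements of $S$ in the given affine subspace generate a subgroup of $\End(\Lambda)$ of rank at most $d$. This subgroup has at most $p^d$ residues modulo $p$, and the result follows.
\end{proof}

\section{Euclidean Lattices}
A \emph{Euclidean lattice} is a free abelian group $E$ of finite rank, together with an inner product on $E_\R=E\otimes\R$. Let $\det E$ be the volume of $E_\R/E$, with $\det0=1$. A sublattice $F$, of any rank, inherits the inner product. It is \emph{saturated} if $E/F$ is torsion free. In that case we regard $E/F$ as a Euclidean lattice by identifying $(E/F)_\R$ with the orthogonal complement of $F_\R$, and we have
\[
  \det E=\det F\cdot\det(E/F).
\]
The dual lattice $E^\vee$ has determinant $(\det E)^{-1}$, and its saturated sublattices are the lattices $(E/F)^\vee$. Tensor products carry the product inner product, so that $\Hom(E,E')=E^\vee\otimes E'$ carries the Hilbert--Schmidt norm. Finally, any two sublattices satisfy
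\begin{equation}\label{submod}
  \det(F+F')\det(F\cap F')\leq\det F\cdot\det F'.
\end{equation}
These facts, and the ideas in the next two lemmas, go back to Stuhler \cite{stuhler} and Grayson \cite{grayson}. For $E\neq0$ define
\[
  \mu(E)=(\det E)^{1/\rk E}
  \hspace{10mm}\text{and}\hspace{10mm}
  \mumin(E)=\min_{0\neq F\subseteq E}\mu(F).
\]
The minimum exists because only finitely many sublattices have determinant below a given bound. We put $\mumin(0)=\infty$. Note that $\mu(E\otimes E')=\mu(E)\mu(E')$.

\begin{lem}\label{maps}
Let $\phi:E\rightarrow E'$ be a homomorphism of Euclidean lattices with operator norm at most $B$. Then
\[
  \mumin(E)\geq\min\left\{\mumin(\ker\phi),\;\mumin(E')/B\right\}.
\]
In particular, if there are finitely many such homomorphisms with zero common kernel, then $\mumin(E)\geq\mumin(E')/B$.
\end{lem}
\begin{proof}
Let $F\subseteq E$ and $F_0=F\cap\ker\phi$. The induced bijection $F/F_0\rightarrow F\phi$ has norm at most $B$, so
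\[
  \det F=\det F_0\cdot\det(F/F_0)\geq\det F_0\cdot B^{-\rk(F\phi)}\det(F\phi).
\]
This gives the first statement. The second follows by induction on the number of homomorphisms.
\end{proof}

\begin{lem}\label{cut}
For each Euclidean lattice $E$ and each $\tau>0$, there is a saturated sublattice $F$ such that
\[
  \mumin(F^\vee)\geq\tau^{-1}
  \hspace{10mm}\text{and}\hspace{10mm}
  \mumin(E/F)\geq\tau.
\]
If $\tau<\mumin(E)$ then $F=0$.
\end{lem}
\begin{proof}
Choose $F$ to minimise $\tau^{-\rk F}\det F$. It is saturated, and it is zero if $\tau<\mumin(E)$. For a saturated $F'\subseteq F$, minimality gives $\det(F/F')\leq\tau^{\rk(F/F')}$, which is the first inequality. For $F'\supseteq F$ it gives $\det(F'/F)\geq\tau^{\rk(F'/F)}$, which is the second.
\end{proof}

We will need lower bounds for $\mumin$ on tensor products.

\begin{defn}
A nonzero Euclidean lattice $\Gamma$ is \emph{tensor stable} if
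\[
  \mumin(E\otimes\Gamma)\geq\mumin(E)\,\mu(\Gamma)
\]
for every Euclidean lattice $E$.
\end{defn}

Clearly $\Z$ is tensor stable. Bost observed that the same is true of a lattice with an absolutely irreducible group of isometries; see \cite{CN,remond} for this and for its extension to multiplicity free actions. We prove the version that we need.

\begin{prop}\label{stable}
Let $G$ be a finite group of isometries of a nonzero Euclidean lattice $\Gamma$. Suppose that $W=\Gamma\otimes\Q$ is irreducible, that $K=\End_G(W)$ is commutative, and that $\Gamma$ is invariant under the ring of integers $\OO$ of $K$. Then $\Gamma$ and $\Gamma^\vee$ are tensor stable.
\end{prop}
\begin{proof}
The hypotheses pass to $\Gamma^\vee$, so it is enough to treat $\Gamma$. The span of $G$ is $\End_K(W)$. Thus $K$ is the centre of a simple quotient of the group algebra $\Q[G]$. It is therefore a subfield of a cyclotomic field, and in particular is Galois over $\Q$. Give $K_\R=K\otimes\R$ the inner product $\tr(x\bar y)$, so that the Galois group acts on $\OO$ by isometries.

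The adjoint anti-involution $*$ satisfies $g^*=g^{-1}$ for $g\in G$, so it preserves the span of $G$ and its centre $K$. Hence $K_\R$ acts on $W_\R$ by commuting normal operators, and $*$ is complex conjugation on each field factor of $K_\R$. The corresponding components of $W_\R$ are mutually orthogonal real or Hermitian spaces. Choosing suitably scaled orthogonal bases in them, we obtain a $K_\R$-linear isometry
\[
  W_\R\cong K_\R^m,\hspace{10mm}m=\dim_KW,
\]
which we treat as an identification.

We will use the following observation twice. Consider a family of sublattices of a Euclidean lattice which is closed under sums, intersections and saturation. By (\ref{submod}), the nonzero members on which $\mu$ is least are closed under sums. So there is a unique largest such member. It is saturated, and is fixed by every isometry which preserves the family.

Now let $E\neq0$ be a Euclidean lattice. First apply the observation to the $\OO$-submodules of $E\otimes\OO$. The largest minimiser is invariant under the Galois group, so by Galois descent it equals $E'\otimes\OO$ for a sublattice $E'\subseteq E$. Thus
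\begin{equation}\label{descent}
  \mu(P)\geq\mu(E')\mu(\OO)\geq\mumin(E)\mu(\OO)
\end{equation}
for every nonzero $\OO$-submodule $P\subseteq E\otimes\OO$.

Next apply the observation to all sublattices of $E\otimes\Gamma=(E\otimes\OO)\otimes_\OO\Gamma$. The largest minimiser is saturated and $G$-invariant. Since $G$ spans $\End_K(W)$, its rational span is $P_\Q\otimes_KW$ for a saturated $\OO$-submodule $P\subseteq E\otimes\OO$. As $\Gamma$ is projective over $\OO$, the sublattice $P\otimes_\OO\Gamma$ is saturated, and so it is the minimiser.

It remains to compute its determinant. Let $d$ be the rank of $P$ over $\OO$, and choose a free submodule $P_0\cong\OO^d$ of finite index $N$ in $P$. Let $\Gamma'$ be any $\OO$-invariant lattice of full rank in $K_\R^m$. Then $P_0\otimes_\OO\Gamma'$ has index $N^m$ in $P\otimes_\OO\Gamma'$, and is the image of $(\Gamma')^d$ under a linear isomorphism $(K_\R^m)^d\rightarrow P_\R^m$ which does not depend on $\Gamma'$. Hence the ratio
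\[
  \det(P\otimes_\OO\Gamma')\,/\,(\det\Gamma')^d
\]
does not depend on $\Gamma'$. Comparing $\Gamma'=\Gamma$ with $\Gamma'=\OO^m$ gives
\[
  \det(P\otimes_\OO\Gamma)=(\det P)^m(\det\Gamma)^d(\det\OO)^{-md}.
\]
Taking roots and using (\ref{descent}), we conclude that
\[
  \mumin(E\otimes\Gamma)=\mu(P\otimes_\OO\Gamma)=\frac{\mu(P)\mu(\Gamma)}{\mu(\OO)}\geq\mumin(E)\mu(\Gamma).\qedhere
\]
\end{proof}

\section{Entropy}
All of our random variables take finitely many values, and logarithms are natural. We write $H(\xi)$ for Shannon entropy and $H(\xi\mid\eta)$ for conditional entropy. We use the chain rule, subadditivity, and Gibbs' inequality
\[
  H(\xi)\leq-\Ex\log\nu(\xi),
\]
which holds for any probability mass function $\nu$; see \cite{CT}. The link with lattices is provided by the reverse Minkowski theorem.

\begin{thm}[\cite{RS} Theorem 1.2]\label{reverse}
Let $E$ be a Euclidean lattice of rank $N\geq1$ with $\mumin(E)\geq1$, and let $\theta=10(\log N+2)$. Then
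\[
  \sum_{v\in E}\exp\left(-\pi\theta^2|v|^2\right)\leq\frac32.
\]
\end{thm}

Our lattices will have rank at most $n^2$, so we put
\[
  L=100\pi(2\log n+2)^2.
\]

\begin{cor}\label{entropy}
Let $E$ be a Euclidean lattice of rank at most $n^2$ with $\mumin(E)\geq\sigma>0$. Let $\xi$ be a random element of $E$, let $\eta$ be another random variable, and let $z\in E_\R$ be a function of $\eta$. Then
\[
  H(\xi\mid\eta)\leq L\sigma^{-2}\,\Ex|\xi-z|^2+1.
\]
\end{cor}
\begin{proof}
Fix a value of $\eta$, and hence of $z$, and put
\[
  Z(z)=\sum_{v\in E}\exp\left(-L\sigma^{-2}|v-z|^2\right).
\]
A Gaussian has positive Fourier transform, so Poisson summation gives $Z(z)\leq Z(0)$. Theorem \ref{reverse}, applied to $\sigma^{-1}E$, gives $Z(0)\leq3/2$. Now apply Gibbs' inequality to the conditional distribution of $\xi$, with
\[
  \nu(v)=Z(z)^{-1}\exp\left(-L\sigma^{-2}|v-z|^2\right),
\]
and average over $\eta$.
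\end{proof}

\section{The Main Theorem}
In this section we bound the size of a semigroup using only the properties of its sandwich matrix found in Section 2. Irreducibility plays no further part, so we isolate these properties as assumptions. The first provides a substitute for the representation of the maximal subgroup.

\begin{assum}\label{A1}
Let $n\geq2$ and let $S\subseteq\mat_n(\Q)$ be a finite nonempty semigroup. Let $\Gamma$ be a nonzero Euclidean lattice with $\det\Gamma=1$, such that $\Gamma$ and $\Gamma^\vee$ are tensor stable. Put $W=\Gamma\otimes\Q$.
\end{assum}

The second provides the rows and columns, which take the place of the $\RR$ class and the $\LL$ class of $e$.

\begin{assum}\label{A2}
We are given finite sets of linear maps $\TT\subseteq\Hom(W,V)$ and $\CC\subseteq\Hom(V,W)$. The subspaces $Wt$, for $t\in\TT$, span $V$, and the maps $c\in\CC$ have zero common kernel.
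\end{assum}

The entries of the sandwich matrix need not lie in a group. It is enough that they are integral and bounded.

\begin{assum}\label{A3}
There is a real number $h\geq1$ such that, for all $t\in\TT$, $s\in S^1$ and $c\in\CC$, the map $tsc$ sends $\Gamma$ into itself and has operator norm at most $h$.
\end{assum}

The last assumption is the conclusion of Lemma \ref{count}. Used alone, it gives $|S|\leq q^{n^2}$.

\begin{assum}\label{A4}
There is a real number $q\geq2$ such that, for each $d$, every affine subspace of $\mat_n(\Q)$ of dimension $d$ contains at most $q^d$ elements of $S$.
\end{assum}

\begin{thm}\label{main}
There is an absolute constant $C$ such that, under Assumptions \ref{A1}--\ref{A4},
\[
  \log|S|\leq\frac{n^2}4\log q+Ch^2n\log^5n.
\]
\end{thm}

Our principal application is given in the next section. One special case can be stated at once.

\begin{cor}\label{entries}
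Let $\Omega$ be a fixed finite set of integers containing $0$ and at least one other element. The largest size of a semigroup of $n\times n$ matrices with all entries in $\Omega$ is
\[
  |\Omega|^{\,n^2/4+O(n\log^5n)}.
\]
\end{cor}

To deduce this, take $\Gamma=\Z$, and let $\TT$ and $\CC$ consist of the coordinate inclusions and projections. The maps $tsc$ are then the entries of $s$, so we may take $h=\max\{|x|:x\in\Omega\}$. Assumption \ref{A4} holds with $q=|\Omega|$, because a point of a $d$-dimensional affine subspace is determined by $d$ suitable entries. For the lower bound, take all matrices over $\Omega$ which vanish outside the upper right $\lfloor n/2\rfloor\times\lceil n/2\rceil$ block.

We turn to the proof of Theorem \ref{main}. First we carry the lattice $\Gamma$ over to $V$, by setting
\[
  \Lambda=\sum_{t\in\TT}\sum_{s\in S^1}\Gamma ts.
\]
This group is finitely generated and spans $V$, so it is free of rank $n$. By construction and Assumption \ref{A3},
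\[
  \Gamma t\subseteq\Lambda,\hspace{10mm}\Lambda s\subseteq\Lambda,\hspace{10mm}\Lambda c\subseteq\Gamma
\]
for $t\in\TT$, $s\in S$ and $c\in\CC$. From now on $s$ denotes a uniformly random element of $S$, so that $H(s)=\log|S|$. We need three lemmas. The first carries over the inner product, and the other two bound the entropy of $s$ on sublattices and modulo sublattices.

\begin{lem}\label{form}
There is an inner product on $V_\R$ such that
\[
  |wt|\leq h|w|,\hspace{10mm}|vc|\leq\sqrt{2n}\,|v|,\hspace{10mm}\Ex|vs|^2\leq2|v|^2
\]
for all $w\in W_\R$, $v\in V_\R$, $t\in\TT$ and $c\in\CC$.
\end{lem}
\begin{proof}
Put
\[
  \|v\|=\max\{|vxc|:x\in S^1,\ c\in\CC\}.
\]
This is a norm by Assumption \ref{A2}. It satisfies $\|wt\|\leq h|w|$, $|vc|\leq\|v\|$, and $\|vx\|\leq\|v\|$ for $x\in S$. By John's theorem \cite{john} there is a Euclidean norm $|\cdot|_0$ with
\[
  |v|_0\leq\|v\|\leq\sqrt n\,|v|_0.
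\]
(This is a familiar way of factoring a bounded matrix of low rank; compare \cite{lovett}.) Let $s_1,s_2,\ldots$ be independent copies of $s$, and define
\[
  |v|^2=\sum_{i\geq0}2^{-i-1}\,\Ex|vs_1\cdots s_i|_0^2.
\]
Each expectation is at most $\|v\|^2$, and the term $i=0$ is $\frac12|v|_0^2$. So this is a positive definite quadratic form, and
\[
  |v|\leq\|v\|\leq\sqrt{2n}\,|v|.
\]
The first two inequalities follow. Shifting the index gives
\[
  \Ex|vs|^2=2\sum_{i\geq1}2^{-i-1}\,\Ex|vs_1\cdots s_i|_0^2\leq2|v|^2,
\]
which is the third.
\end{proof}

We regard $\Lambda$ as a Euclidean lattice by means of this inner product. Let $E$ be any Euclidean lattice. Composition with the elements of $\CC$ gives homomorphisms $\Hom(E,\Lambda)\rightarrow E^\vee\otimes\Gamma$, of norm at most $\sqrt{2n}$ and with zero common kernel. Lemma \ref{maps} and Assumption \ref{A1} therefore give
\begin{equation}\label{into}
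  \mumin(\Hom(E,\Lambda))\geq\mumin(E^\vee)/\sqrt{2n}.
\end{equation}
Similarly, composition with the elements of $\TT$ gives homomorphisms $\Hom(\Lambda,E)\rightarrow\Gamma^\vee\otimes E$, of norm at most $h$ and with zero common kernel, so
\begin{equation}\label{outof}
  \mumin(\Hom(\Lambda,E))\geq\mumin(E)/h.
\end{equation}
For a saturated sublattice $F\subseteq\Lambda$, let $s_F:F\rightarrow\Lambda$ denote the restriction of $s$, and let $s^F:\Lambda\rightarrow\Lambda/F$ denote $s$ followed by the quotient map. We do not assume that $F$ is invariant under $S$.

\begin{lem}\label{restrict}
Let $F'\subseteq F$ be saturated sublattices of $\Lambda$, and suppose that $\mumin(F^\vee)\geq\tau^{-1}$. Then
\[
  H(s_F\mid s_{F'})\leq4Ln\tau^2\rk(F/F')+1.
\]
\end{lem}
\begin{proof}
Put $E=F/F'$. Choose a homomorphism $\iota:E\rightarrow F$ splitting the quotient map, and let $\iota':E_\R\rightarrow F_\R$ be the isometric splitting onto the orthogonal complement of $F'_\R$. Given $s_{F'}$, the map $s_F$ is determined by
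\[
  \xi=\iota s\in\Hom(E,\Lambda).
\]
The image of $\iota-\iota'$ lies in $F'_\R$, so $z=(\iota-\iota')s$ is a function of $s_{F'}$. Summing the last inequality of Lemma \ref{form} over an orthonormal basis of the image of $\iota'$, we obtain
\[
  \Ex|\xi-z|^2=\Ex|\iota's|^2\leq2\rk E.
\]
Since $E^\vee$ is a sublattice of $F^\vee$, inequality (\ref{into}) shows that Corollary \ref{entropy} applies with $\sigma=(\tau\sqrt{2n})^{-1}$. This gives the result.
\end{proof}

\begin{lem}\label{quotient}
Let $F$ be a saturated sublattice of $\Lambda$, and suppose that $\mumin(\Lambda/F)\geq\tau$. Then
\[
  H(s^F)\leq2Lh^2n\tau^{-2}+1.
\]
\end{lem}
\begin{proof}
The quotient map has norm at most $1$, so Lemma \ref{form} gives $\Ex|s^F|^2\leq2n$ in the lattice $\Hom(\Lambda,\Lambda/F)$. By (\ref{outof}) we may apply Corollary \ref{entropy} with $\sigma=\tau/h$, with $\eta$ constant and with $z=0$.
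\end{proof}

These lemmas already explain the exponent $n^2/4$. Choose $F$ by Lemma \ref{cut} with $\tau^2=h/\sqrt n$. Then the pair $(s_F,s^F)$ has entropy at most $6Lhn^{3/2}+2$, and it determines $s$ up to a map $\Lambda/F\rightarrow F$. Such maps form a space of dimension at most $n^2/4$. To reach the smaller error term we use several values of $\tau$ together.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell=\log q$ and
\[
  \tau_j=2^{-j}(64L)^{-1/2}\hspace{10mm}\text{for }j\geq0.
\]
Let $J$ be the least $j$ with $\tau_j<(2n)^{-1/2}$, so that $J=O(\log n)$. Starting from $\Lambda_{-1}=\Lambda$, let $\Lambda_j\subseteq\Lambda_{j-1}$ be the sublattice given by Lemma \ref{cut} with $\tau=\tau_j$. Each $\Lambda_j$ is saturated in $\Lambda$, and
\[
  \mumin(\Lambda_j^\vee)\geq\tau_j^{-1}
  \hspace{10mm}\text{and}\hspace{10mm}
  \mumin(\Lambda/\Lambda_j)\geq\tau_j.
\]
The second inequality follows by induction, on applying Lemma \ref{maps} to the map $\Lambda/\Lambda_j\rightarrow\Lambda/\Lambda_{j-1}$. Taking $E=\Z$ in (\ref{into}) gives $\mumin(\Lambda)\geq(2n)^{-1/2}$, so $\Lambda_J=0$.

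Write $b_j=\rk\Lambda_j$ and $a=n-b_0$. By the chain rule and Lemma \ref{restrict},
\[
  H(s_{\Lambda_0})\leq R+J,\hspace{10mm}\text{where }R=4Ln\sum_{i=0}^{J-1}\tau_i^2(b_i-b_{i+1}).
\]
Fix $j$ with $0\leq j\leq J$. If two elements of $S$ give the same values of $s_{\Lambda_0}$ and $s^{\Lambda_j}$, then their difference vanishes on $\Lambda_0$ and maps $\Lambda$ into $\Lambda_j$. These two values therefore confine $s$ to an affine subspace of dimension $ab_j$. Assumption \ref{A4} and Lemma \ref{quotient} now give
\begin{equation}\label{eachj}
  \log|S|\leq(R+J)+\left(2Lh^2n\tau_j^{-2}+1\right)+\ell ab_j.
\end{equation}
Define
\[
  \delta_j=\ell a(b_0-b_j)-2Lh^2n\tau_j^{-2}
  \hspace{8mm}\text{and}\hspace{8mm}
  \Delta=\max\{0,\delta_0,\ldots,\delta_J\}.
\]
Since $\delta_0=-128L^2h^2n$, there is a $j$ with $\delta_j\geq\Delta-128L^2h^2n$. For this $j$, inequality (\ref{eachj}) yields
\begin{equation}\label{bestj}
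  \log|S|\leq(\ell ab_0+R-\Delta)+128L^2h^2n+J+1.
\end{equation}
We estimate the bracketed term in two cases.

Suppose first that $a<n/8$. Then $ab_0=a(n-a)\leq7n^2/64$. Also, since $\ell\geq\log2$,
\[
  R\leq4Ln^2\tau_0^2=\frac{n^2}{16}\leq\frac{9\ell n^2}{64}.
\]
So the bracketed term is at most $\ell n^2/4$.

Now suppose that $a\geq n/8$, so that $\ell a\geq n/12$. For $0\leq i<J$, the inequality $\delta_{i+1}\leq\Delta$ gives
\[
  b_i-b_{i+1}\leq b_0-b_{i+1}\leq\frac{12}n\left(\Delta+8Lh^2n\tau_i^{-2}\right).
\]
As $\sum_i\tau_i^2\leq\frac43\tau_0^2=(48L)^{-1}$, it follows that
\[
  R\leq48L\Delta\sum_{i=0}^{J-1}\tau_i^2+384L^2h^2nJ\leq\Delta+384L^2h^2nJ.
\]
Since $ab_0\leq n^2/4$, the bracketed term is at most $\ell n^2/4+384L^2h^2nJ$.

In both cases (\ref{bestj}) gives the theorem, because $L=O(\log^2n)$ and $J=O(\log n)$.
\end{proof}

\section{Irreducible Semigroups}
Let $f_3(n)$ be the largest size of a finite irreducible semigroup in $\mat_n(\Q)$, and let $f_2(n)$ be the largest size of one which is also aperiodic.

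\begin{thm}\label{irred}
There is an absolute constant $C$ such that, for $p\in\{2,3\}$ and all $n\geq2$,
\[
  p^{\lfloor n^2/4\rfloor}\,\lceil n/2\rceil!\;\leq\;f_p(n)\;\leq\;p^{\,n^2/4}\exp\left(Cn\log^5n\right).
\]
The upper bound with $p=2$ holds more generally for finite irreducible semigroups whose subgroups all have odd order.
\end{thm}
\begin{proof}
Let $S$ be finite and irreducible. Adjoining $0$ and $1$ creates no nontrivial subgroups, so we may use the notation of Proposition \ref{structure}. By Lemma \ref{count}, Assumption \ref{A4} holds with $q=p$. If $k\geq4$, then $S$ lies in a subspace of dimension $n^2/k\leq n^2/4$, and the upper bound follows immediately.

Suppose that $k\leq3$. A noncommutative division algebra has dimension at least $4$, so $K$ is a field. Since $G$ spans $\End_K(W)$, the $G$-module $W$ is irreducible with endomorphism ring $K$. Let $\Gamma$ be the lattice generated from a basis of $W$ by $G$ and the ring of integers of $K$. Choose a $G$-invariant inner product on $W_\R$, scaled so that $\det\Gamma=1$. Proposition \ref{stable} gives Assumption \ref{A1}. Take $\TT=eS$ and $\CC=Se$. Then Assumption \ref{A2} is part (ii) of Proposition \ref{structure}. Each map $tsc$ lies in $G\cup\{0\}$, so Assumption \ref{A3} holds with $h=1$. The upper bound is now given by Theorem \ref{main}.

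The leading term of the lower bound for $p=3$ is due to Kiefer and Ryzhikov \cite{KR}. We give a construction of the same kind which also supplies the factorial. Let $\Omega=\{0,1\}$ if $p=2$ and $\Omega=\{0,1,-1\}$ if $p=3$. Put $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, let $v_1,\ldots,v_n$ be the standard basis of $V$, and let
\[
  X=\{\lambda v_i\mid\lambda\in\Omega,\ 1\leq i\leq a\}\cup\left(\{0\}^a\times\Omega^b\right).
\]
The matrices which map $X$ into itself form a monoid $M$. Since $X$ contains the standard basis, these matrices have entries in $\Omega$. Let $I$ be the ideal of $M$ consisting of the elements of rank at most $1$. It contains every matrix unit. Let $N$ be the set of block matrices
\[
  \begin{pmatrix}0&A\\0&B\end{pmatrix},
\]
where $A$ is any $a\times b$ matrix over $\Omega$, and $B$ is any strictly upper triangular $b\times b$ matrix over $\{0,1\}$ with at most one nonzero entry in each column. For a row vector $x$, each coordinate of $xB$ is either zero or a coordinate of $x$. It follows that $N$ is a subsemigroup of $M$. Column $j$ of $B$ can be chosen in $j$ ways, so $|N|=p^{ab}\,b!$.

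Thus $N\cup I$ is a finite semigroup of at least the required size, and it is irreducible because it contains the matrix units. Suppose finally that $p=2$. The elements of $N$ are nilpotent. An element $x\in I$ satisfies $x^2=\tr(x)x$, and $\tr(x)$ must be $0$ or $1$. So every element of $N\cup I$ is nilpotent or idempotent, and the semigroup is aperiodic.
\end{proof}

Since $\log\lceil n/2\rceil!\sim\frac12n\log n$, the difference $\log f_p(n)-\frac14n^2\log p$ lies between constant multiples of $n\log n$ and $n\log^5n$. We have not determined its exact order within this range.

\begin{cor}
The largest size of a finite completely reducible semigroup in $\mat_n(\Q)$ is $3^{\,n^2/4+O(n\log^5n)}$.
\end{cor}
\begin{proof}
Such a semigroup embeds in a product of finite irreducible semigroups of degrees $n_1,\ldots,n_m$, where $\sum n_i=n$. A factor of degree $1$ has at most three elements, and Theorem \ref{irred} applies to the others. The upper bound follows because $\sum n_i^2\leq n^2$. The lower bound is that of Theorem \ref{irred}.
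\end{proof}

\section{Unambiguous Automata}
A finite automaton is \emph{unambiguous} if each word labels at most one accepting path, and \emph{trim} if each state lies on an accepting path. In a trim unambiguous automaton with $n$ states, a word labels at most one path between any two given states. The transition matrices, multiplied over $\Z$, therefore generate a monoid of matrices over $\{0,1\}$, and this is the transition monoid of the automaton. It need not be completely reducible, but Corollary \ref{entries} applies to it, and shows that it has at most
\[
  2^{\,n^2/4+O(n\log^5n)}
\]
elements. For comparison, the maximum is $n^n$ for complete deterministic automata and $2^{n^2}$ for arbitrary automata.

The leading term is attained by strongly connected automata. Take the semigroup $N\cup I$ constructed above for $p=2$, use each of its elements as the transition matrix of a letter, and let the first state be the only initial and the only final state. All products have entries in $\{0,1\}$, so the automaton is unambiguous. The matrix units make it strongly connected, and its transition monoid has at least $2^{\lfloor n^2/4\rfloor}\lceil n/2\rceil!$ elements.

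\end{document}
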